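# A dependent multiplier bootstrap for shortest confidence intervals under network interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the units of a randomized experiment interact through a network, the available confidence intervals either may undercover or are widened by amounts not known to be necessary. We consider the average direct effect in a balanced Bernoulli experiment on an arbitrary sparse network, and determine the smallest asymptotic length that a uniformly valid interval can have at a given Gaussian benchmark. This length is given by a semidefinite program. It is attained by a dependent multiplier bootstrap whose multipliers may have variance larger than one. Robustness to interference is free exactly when the network can be broken into small pieces by deleting few vertices. The same condition is necessary and sufficient for the existence of a consistent multiplier bootstrap on the network. On random $D$-regular graphs with nearest-neighbour interference, the optimal interval is longer than Neyman's by the factor $D/(2\sqrt{D-1})$.

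**Keywords:** dependent wild bootstrap; design-based inference; expander graph; honest confidence interval; interference; semidefinite programming

## 1. Introduction

Let $G_n$ be a known graph on $n$ experimental units, fix an integer $r\ge1$, and let $N_i$ be the set of units within distance $r$ of unit $i$. The treatments $S_1,\dots,S_n$ are independent and uniform on $\{-1,1\}$. The outcome of unit $i$ is $Y_i=y_i(S)$, where $y_i$ is an unknown deterministic function of $(S_j)_{j\in N_i}$. We call $y=(y_1,\dots,y_n)$ the *population*. The parameter of interest is the *average direct effect*
$$\tau=\frac1n\sum_{i=1}^n\tau_i,\qquad \tau_i=\mathrm E(Y_i\mid S_i=1)-\mathrm E(Y_i\mid S_i=-1).$$
The variables $X_i=2S_iY_i$ have means $\tau_i$, so that their average $\hat\tau$ is unbiased for $\tau$. They are dependent and their means are unknown and unequal. For this reason, $\sigma_n^2=n\operatorname{Var}(\hat\tau)$ cannot in general be estimated consistently.

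Without interference, Neyman's interval [20] is valid whatever the effects $\tau_i$, and is exact when they are equal. Under interference, the known methods give up one of these two properties or restrict the network. Aronow and Samii [1] and Sävje, Aronow and Hudgens [23] obtain validity by enlarging the variance estimator. Kojevnikov, Marmer and Song [14] introduced a network HAC estimator, which Leung [16] applied to experiments. It is consistent for equal means, but its matrix of weights need not be positive semidefinite, and unequal effects can then bias it downwards. Gao and Ding [8] replace that matrix by its positive part, Harshaw, Middleton and Sävje [10] select a quadratic variance bound by convex programming, and Park and Wager [21] use a jackknife. To the best of our knowledge, it has remained open whether any widening is necessary and, if so, how much.

A related question concerns resampling. For time series, the *dependent multiplier bootstrap* of Bühlmann [5], Shao [24] and Bücher and Kojadinovic [4] multiplies the centred observations by weights that are independent of the data, nearly equal at short range and uncorrelated at long range. Kojevnikov ([13], Section 4.2) points out that weights with the usual kernel covariance need not exist on a graph, and constructs substitutes under conditions on the overlap of neighbourhoods. Leung [17] shows that cluster-robust methods require clusters of low conductance. It was not known on which networks some choice of multipliers gives a consistent bootstrap.

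This work answers both questions. We keep the idea of dependent multipliers, but drop the requirement that they have unit variance. Suitable multipliers then exist on every sparse network. Choosing the best ones is a semidefinite program, and its dual solution describes spillovers that unequal effects can conceal from any statistical procedure. Consequently, the best multiplier interval is shortest among *all* valid intervals.

Section 2 defines the bootstrap and establishes its validity, and Section 3 establishes its optimality. In Section 4, we characterize the networks on which no widening is needed and compute the optimal widening for regular graphs. Section 5 discusses implementation and scope. Proofs are gathered in three appendices.

Throughout, $\mathbf 1$ is the vector of ones, $\mathrm{Id}$ the identity matrix and $\bar x$ the average of the entries of a vector $x$. For symmetric matrices, $\preceq$ is the positive semidefinite order, $A_+$ the positive part, $\|A\|$ the operator norm and $\|A\|_F$ the Frobenius norm. We write $\Phi$ for the standard normal c.d.f., fix $\alpha\in(0,1)$ and set $z=\Phi^{-1}(1-\alpha/2)$.

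## 2. A dependent multiplier bootstrap for the average direct effect

Let $\bar N_i$ be the set of units within distance $2r$ of $i$, and let $d_i=|\bar N_i|$. Note that $X_i$ and $X_j$ are independent unless $j\in\bar N_i$. The network is assumed to be sparse in the following sense.

**Condition 2.1.** $\sup_n n^{-1}\sum_{i=1}^n d_i^8<\infty$.

This covers bounded degrees, as well as typical Erdős–Rényi graphs with bounded mean degree.

Let $a_i=2\max_s|y_i(s)|$. For $B\ge1$, let $\mathcal Y_n(B)$ be the set of populations such that $n^{-1}\sum_i a_i^8\le B$ and $\sigma_n^2\ge1/B$. Consider a sequence $I=(I_n)$ of intervals computed from $(S,Y)$, possibly with independent randomization. Its *guaranteed coverage* is
$$\pi(I)=\inf_{B\ge1}\ \liminf_{n\to\infty}\ \inf_{y\in\mathcal Y_n(B)}\mathrm P_y(\tau\in I_n),$$
and $I$ is called *honest* if $\pi(I)\ge1-\alpha$.

We call $\xi=(\xi_1,\dots,\xi_n)$ a *dependent multiplier vector* if:

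- **(M1)** $\xi$ is centred Gaussian with covariance matrix $K_n$, and is independent of the data.
- **(M2)** $\|K_n\|_F=o(n)$.
- **(M3)** For every unit $v$ and every $g\in\mathbb R^n$ supported on $N_v$, we have $g^\top K_n g\ge(\mathbf 1^\top g)^2$.

Let $\mathcal K_n$ be the set of positive semidefinite matrices satisfying (M3). A bootstrap replicate of $\sqrt n(\hat\tau-\tau)$ is
$$T_n^*=\frac1{\sqrt n}\sum_{i=1}^n\xi_i(X_i-\hat\tau).\tag{2.1}$$
Given the data, it is centred normal with variance
$$\hat\sigma_n^2=n^{-1}(X-\hat\tau\mathbf 1)^\top K_n(X-\hat\tau\mathbf 1).$$
The bootstrap interval is therefore $I_n^K=[\hat\tau-z\hat\sigma_n/\sqrt n,\ \hat\tau+z\hat\sigma_n/\sqrt n]$. The next result is proved in Appendix A.

**Theorem 2.2 (Validity of the dependent multiplier bootstrap).** *Assume Condition 2.1 and (M1)–(M3). For every $B$ and every sequence of populations in $\mathcal Y_n(B)$, $\sqrt n(\hat\tau-\tau)/\sigma_n$ is asymptotically standard normal and $\max(\sigma_n-\hat\sigma_n,0)\to0$ in probability. In particular, $I^K$ is honest.*

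The assumptions call for three comments.

- For time series multipliers with bandwidth $\ell_n$, $\|K_n\|_F^2$ is of order $n\ell_n$. Thus (M2) corresponds to the condition $\ell_n=o(n)$ in [4].
- Assumption (M3) says that, on each $N_v$, the multipliers are distributed as one common standard normal variable plus an independent Gaussian vector. It replaces the requirement that the covariance kernel be close to one at short lags.
- The assumptions can always be met. If $i\in N_v$, then $|N_v|\le d_i$, so $K_n=\operatorname{diag}(d_i)$ qualifies by the Cauchy–Schwarz inequality. This is a variance inflation in the spirit of [23]. The positive part of the matrix with entries $\mathbb 1(j\in\bar N_i)$, which is the device of [8], also qualifies.

## 3. Asymptotic optimality among all confidence intervals

Lengths are compared at a benchmark distribution of the data.

**Condition 3.1.** Under the benchmark $\mathrm P_\Gamma$, the vector $X$ is $N(0,\Gamma_n)$ and independent of $S$, where $\lambda^{-1}\mathrm{Id}\preceq\Gamma_n\preceq\lambda\,\mathrm{Id}$ for a constant $\lambda\ge1$.

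The main case is $\Gamma_n=\mathrm{Id}$. It arises when the treatment has no effect at all and the outcomes are drawn independently from $N(0,1/4)$. Other choices describe heteroscedastic outcomes, correlated effects, or spillovers with Gaussian coefficients. The *asymptotic half-length* of $I$ is
$$w_\Gamma(I)=\inf\{w>0:\ \mathrm P_\Gamma(\sqrt n\,|I_n|>2w)\to0\}.$$
Neyman's interval has $w_{\mathrm{Id}}=z$. Define
$$\theta(\Gamma)=\inf\Big\{\limsup_{n\to\infty} n^{-1}\operatorname{tr}(K_n\Gamma_n):\ K_n\in\mathcal K_n,\ \|K_n\|_F=o(n)\Big\},\tag{3.1}$$
and, for $t>0$,
$$\theta_n(t)=n^{-1}\min_{K\in\mathcal K_n}\{\operatorname{tr}(K\Gamma_n)+t\|K\|_F\}.\tag{3.2}$$
Finally, let $\mathcal S_n$ be the set of matrices $\Sigma=\sum_{v=1}^n\Sigma_v$, where each $\Sigma_v$ is positive semidefinite and vanishes outside $N_v\times N_v$. The two results below are proved in Appendix B.

**Proposition 3.2 (Duality).** *Assume Conditions 2.1 and 3.1.*

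*(a) We have $\theta(\Gamma)=\lim_{t\to\infty}\limsup_n\theta_n(t)\in[1/\lambda,\infty)$. The infimum in (3.1) is attained by minimizers of (3.2) with $t=t_n\to\infty$ slowly enough.*

*(b) We have $n\theta_n(t)=\max\{\mathbf 1^\top\Sigma\mathbf 1:\ \Sigma\in\mathcal S_n,\ \|(\Sigma-\Gamma_n)_+\|_F\le t\}$.*

**Theorem 3.3 (Shortest honest intervals).** *Under Conditions 2.1 and 3.1, every sequence of intervals satisfies*
$$\pi(I)\le2\Phi\big\{w_\Gamma(I)/\sqrt{\theta(\Gamma)}\big\}-1.\tag{3.3}$$
*In particular, honest intervals have $w_\Gamma(I)\ge z\sqrt{\theta(\Gamma)}$. If $K_n$ attains (3.1), then $I^K$ is honest and $w_\Gamma(I^K)=z\sqrt{\theta(\Gamma)}$.*

The lower bound places no restriction on the centre of the interval or on the way its length is chosen. Its proof uses a mixture of populations, as is classical for honest intervals (see, e.g., Low [19]). The use of convex programming to select a variance bound is due to [10], where bounds are compared within a class of quadratic forms. What is new here is that the dual solution gives a matching bound for every procedure.

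## 4. The price of interference

Write $\theta_0=\theta(\mathrm{Id})\ge1$. By Theorem 3.3, protection against interference lengthens Neyman's interval by the factor $\sqrt{\theta_0}$, even on data in which no interference is present.

Call $(G_n)$ *separable* if one can delete $o(n)$ vertices so that the largest remaining component has $o(n)$ vertices. Let $\xi$ be any random vector independent of the data, not necessarily satisfying (M1)–(M3). We say that it gives a *consistent* bootstrap if the Kolmogorov distance between the conditional law of (2.1) and $N(0,\sigma_n^2)$ tends to zero in probability, for every $B$ and every sequence of populations in $\mathcal Y_n(B)$ with $\tau_1=\dots=\tau_n$. The theorems of this section are proved in Appendix C.

**Theorem 4.1 (Networks on which robustness is free).** *Under Condition 2.1, the following are equivalent:*

*(i) $\theta_0=1$;*

*(ii) there is an honest $I$ with $w_{\mathrm{Id}}(I)=z$;*

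*(iii) $(G_n)$ is separable;*

*(iv) some choice of multipliers gives a consistent bootstrap.*

*If they hold, one dependent multiplier vector gives both (ii) and (iv).*

Lattices, trees and planar graphs are separable (see Lipton and Tarjan [18]). Graphs containing an expander on a positive fraction of their vertices are not. Typical Erdős–Rényi graphs with fixed mean degree above one contain such an expander (Krivelevich [15]). On separable networks, our multipliers are essentially those of a cluster bootstrap. The main content of the theorem is the converse, which extends the obstruction found for cluster methods in [17] to all intervals and all multipliers.

**Remark 4.2.** The proof that (iv) implies (i) uses consistency only for centred Gaussian vectors $X$ with bounded variances whose entries are independent beyond distance $2r$. Hence the failure of positive semidefiniteness noted in [13, 14] cannot be repaired on a nonseparable network, even for Gaussian data with equal means and finite-range dependence.

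**Theorem 4.3 (Regular graphs).** *Let $G_n$ be $D$-regular with $D\ge3$. Assume that:*

*(a) for every $k$, only $o(n)$ vertices lie on cycles of length at most $k$;*

*(b) for every $\eta>0$, the number of adjacency eigenvalues of modulus above $2\sqrt{D-1}+\eta$ stays bounded.*

*Then*
$$\sqrt{\theta_0}=\tfrac12\big\{(D-1)^{r/2}+(D-1)^{-r/2}\big\}.$$

Both assumptions hold for typical random $D$-regular graphs, the second by Friedman's theorem [7].

## 5. Practical issues

The multipliers can be generated as $K_n^{1/2}\zeta$, where $\zeta$ is standard normal and $K_n$ solves (3.2). Any $t_n\to\infty$ with $t_n=O(\sqrt n)$ gives (M2), as comparison with $\operatorname{diag}(d_i)$ shows, and hence gives an honest interval. For finitely many benchmarks, the shortest of the corresponding intervals is still honest by Theorem 2.2, and is optimal at each of them.

Any interval with $w_{\mathrm{Id}}=z$ has guaranteed coverage at most $2\Phi(z/\sqrt{\theta_0})-1$. This applies to every HAC interval whose variance estimator is consistent for i.i.d. normal data. Table 1 evaluates the formulas for the graphs of Theorem 4.3.

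**Table 1.** Values for $r=1$. Lengths are relative to Neyman's interval.

| $D$ | 3 | 5 | 10 | 20 |
|---|---|---|---|---|
| Optimal length $\sqrt{\theta_0}$ | 1.06 | 1.25 | 1.67 | 2.29 |
| Length for $K_n=\operatorname{diag}(d_i)$ | 3.16 | 5.10 | 10.05 | 20.02 |
| Upper bound on $\pi(I)$ for a 95% HAC interval | 0.94 | 0.88 | 0.76 | 0.61 |

The optimality statement has a definite scope. It concerns the direct effect, the balanced Bernoulli design and Gaussian benchmarks. Length is measured by a bound holding in probability. The class $\mathcal Y_n(B)$ bounds an average moment, so that it contains typical Gaussian populations. We do not claim the same constant for other designs or for uniformly bounded outcomes.

## Appendix A: Proof of Theorem 2.2

**Lemma A.1.** *Let each $X_i$ be an arbitrary function of $(S_j)_{j\in N_i}$. Put $\mu=\mathrm EX$, $\varepsilon=X-\mu$, $\Sigma=\operatorname{Cov}(X)$ and $\sigma^2=n^{-1}\mathbf 1^\top\Sigma\mathbf 1$, and suppose that $|\varepsilon_i|\le c_i$. For $K\in\mathcal K_n$, define*
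$$m=\mu-\bar\mu\mathbf 1,\qquad \omega^2=n^{-1}\{\operatorname{tr}(K\Sigma)+m^\top Km\},\qquad H=\operatorname{diag}(d_ic_i),\qquad \rho=n^{-1}\|HKH\|_F.$$
*Then $\omega\ge\sigma$ and, if $\omega>0$,*
$$\mathrm E(\hat\sigma_n-\omega)^2\le16\rho^2/\omega^2+16\rho+2\sigma^2\|K\|_F/n.$$

*Proof.* The martingale differences $\delta_v=\mathrm E(X\mid S_1,\dots,S_v)-\mathrm E(X\mid S_1,\dots,S_{v-1})$ are supported on $N_v$, and $\Sigma=\sum_v\mathrm E(\delta_v\delta_v^\top)$. By (M3),
$$\operatorname{tr}(K\Sigma)=\sum_v\mathrm E(\delta_v^\top K\delta_v)\ge\sum_v\mathrm E(\mathbf 1^\top\delta_v)^2=n\sigma^2.$$
Hence $\omega\ge\sigma$.

For any $g\in\mathbb R^n$,
$$\mathrm E(g^\top\varepsilon)^2\le\sum_i\sum_{j\in\bar N_i}|g_i|c_i|g_j|c_j\le\sum_id_ic_i^2g_i^2.\tag{A.1}$$
Let $U=\varepsilon^\top K\varepsilon$, and let a superscript $v$ indicate that the sign of $S_v$ has been reversed. Then
$$U-U^v=\sum_{i\in N_v}(\varepsilon_i-\varepsilon_i^v)\{(K\varepsilon)_i+(K\varepsilon^v)_i\}.$$
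The Efron–Stein inequality ([2], Theorem 3.1) gives $\operatorname{Var}U\le\frac14\sum_v\mathrm E(U-U^v)^2$. Using the Cauchy–Schwarz inequality, the bound $\sum_{v\in N_i}|N_v|\le d_i^2$ and (A.1), we obtain
$$\operatorname{Var}U\le4\sum_v|N_v|\sum_{i\in N_v}c_i^2\,\mathrm E(K\varepsilon)_i^2\le4\sum_{i,j}d_i^2c_i^2K_{ij}^2d_jc_j^2\le4n^2\rho^2.$$
By (A.1) again,
$$\operatorname{Var}(m^\top K\varepsilon)\le\|HKm\|^2\le\|HKH\|\,m^\top Km\le n^2\rho\,\omega^2.$$
Thus $W=n^{-1}(\varepsilon+m)^\top K(\varepsilon+m)$ has mean $\omega^2$ and variance at most $8\rho^2+8\rho\omega^2$. It follows that
$$\mathrm E(\sqrt W-\omega)^2\le\operatorname{Var}(W)/\omega^2\le8\rho^2/\omega^2+8\rho.$$
Finally, $X-\bar X\mathbf 1=\varepsilon+m-\bar\varepsilon\mathbf 1$. The triangle inequality for the seminorm defined by $K$ yields
$$|\hat\sigma_n-\sqrt W|\le|\bar\varepsilon|\,\|K\|_F^{1/2}.\tag{A.2}$$
Since $\mathrm E\bar\varepsilon^2=\sigma^2/n$, the claim follows. ∎

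For a set $F$ of units, put $F^+=\bigcup_{i\in F}\bar N_i$ and $R_F=\operatorname{diag}\{d_i\mathbb 1(i\in F^+)\}$.

**Lemma A.2.** *Assume Condition 2.1, and let $|F|=o(n)$.*

*(a) We have $\operatorname{tr}R_F=o(n)$ and $\|R_F\|_F=O(\sqrt n)$. If $K\succeq0$ satisfies (M3) for every $v$ with $N_v\cap F=\emptyset$, then $K+R_F\in\mathcal K_n$.*

*(b) For populations in $\mathcal Y_n(B)$, we have $\sum_i(d_ia_i)^4=O(n)$ and*
$$\sum_{i\in F^+}\Big(d_ia_i^2+\sum_{j\in\bar N_i}a_ia_j\Big)=o(n).$$

*Proof.* By the Cauchy–Schwarz inequality, $\sum_{i\in A}d_i=o(n)$ whenever $|A|=o(n)$. Applied to $F$, this gives $|F^+|=o(n)$. Applied to $F^+$, it gives $\operatorname{tr}R_F=o(n)$. The Frobenius bound is immediate. If $N_v$ meets $F$, then $N_v\subset F^+$, so that $R_F$ alone satisfies (M3) at $v$. This proves (a).

The first bound in (b) follows from the two eighth-moment bounds. It implies $\sum_{i\in F^+}d_ia_i^2=o(n)$. Moreover,
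$$\sum_{i\in F^+}\sum_{j\in\bar N_i}a_ia_j\le\Big(\sum_{i\in F^+}d_ia_i^2\Big)^{1/2}\Big(\sum_jd_ja_j^2\Big)^{1/2}=o(n).\qquad∎$$

*Proof of Theorem 2.2.* Consider centred variables $\varepsilon_i$ having a dependency graph with neighbourhoods of size at most $\Delta$, and let $s^2$ be the variance of their sum. By Ross ([22], Theorem 3.6), the Wasserstein distance between the standardized sum and $N(0,1)$ is at most a universal constant times
$$\Delta^2s^{-3}\sum_i\mathrm E|\varepsilon_i|^3+\Delta^{3/2}s^{-2}\Big(\sum_i\mathrm E\varepsilon_i^4\Big)^{1/2}.$$
Here $\Delta=\max_id_i=O(n^{1/8})$, $s^2\ge n/B$ and both sums are $O(n)$. Asymptotic normality follows. Also, $\sigma_n^2=O(1)$ by (A.1).

Next, let $\kappa_n=(n/\|K_n\|_F)^{1/4}\to\infty$ and $F=\{i:d_ia_i>\kappa_n\}$. By Lemma A.2(b), $|F|=O(n/\kappa_n^4)=o(n)$. We condition on all the treatments in $\bigcup_{i\in F}N_i$.

This makes $X_i$ constant for $i\in F$, and does not affect $X_i$ for $i\notin F^+$. Let $\tilde\sigma_n^2$ be the conditional variance of $\sqrt n\hat\tau$. Whatever the conditioning values,
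$$|\tilde\sigma_n^2-\sigma_n^2|\le\frac4n\sum_{i\in F^+}\sum_{j\in\bar N_i}a_ia_j\to0.$$
Apply Lemma A.1 conditionally, with $c_i=0$ on $F$ and $c_i=2a_i$ elsewhere. Then
$$\rho\le4\kappa_n^2\|K_n\|_F/n=4\kappa_n^{-2},$$
and $\omega^2\ge\tilde\sigma_n^2\ge1/(2B)$ for large $n$. Hence $\hat\sigma_n-\omega\to0$ in probability, while $\omega\ge\sigma_n-o(1)$.

The limit inferior of the coverage is therefore at least $1-\alpha$. Since the sequence of populations was arbitrary, $I^K$ is honest. ∎

## Appendix B: Proofs of Proposition 3.2 and Theorem 3.3

*Proof of Proposition 3.2.* (a) Let $\theta'=\lim_t\limsup_n\theta_n(t)$, which exists by monotonicity. The choice $K=\operatorname{diag}(d_i)$ shows that $\theta'<\infty$. Since (M3) implies $K_{ii}\ge1$, we have $\theta_n(t)\ge1/\lambda$.

Any sequence allowed in (3.1) is feasible in (3.2) with a negligible penalty, so $\theta'\le\theta(\Gamma)$. Conversely, a diagonal argument gives $t_n\to\infty$ such that $\limsup_n\theta_n(t_n)\le\theta'$. The corresponding minimizers satisfy $\|K_n\|_F=O(n/t_n)$ and $\limsup_n n^{-1}\operatorname{tr}(K_n\Gamma_n)\le\theta'$.

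(b) For $K\in\mathcal K_n$ and $\Sigma\in\mathcal S_n$, (M3) gives
$$\mathbf 1^\top\Sigma\mathbf 1\le\operatorname{tr}(K\Sigma)\le\operatorname{tr}(K\Gamma_n)+\|K\|_F\,\|(\Sigma-\Gamma_n)_+\|_F.\tag{B.1}$$
Hence the maximum is at most $n\theta_n(t)$.

Assumption (M3) consists of $n$ linear matrix inequalities, all of which hold strictly at $K=2\operatorname{diag}(d_i)$. Slater's theorem ([3], Section 5.9.1) then gives strong duality with attainment. That is, for some $\Sigma\in\mathcal S_n$,
$$n\theta_n(t)=\mathbf 1^\top\Sigma\mathbf 1+\inf_{K\succeq0}\big[t\|K\|_F-\operatorname{tr}\{K(\Sigma-\Gamma_n)\}\big].$$
The infimum is finite, so it is zero by homogeneity. Taking $K=(\Sigma-\Gamma_n)_+$ shows that $\|(\Sigma-\Gamma_n)_+\|_F\le t$. ∎

We now construct the least favourable populations. Fix $t,c>0$, and let $\Sigma=\sum_v\Sigma_v$ attain the maximum in Proposition 3.2(b). Then $\|\Sigma\|\le\lambda+t$. Let $u=\Sigma\mathbf 1/\|\Sigma\mathbf 1\|$. Draw, independently of each other and of $S$,
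$$\gamma^v\sim N(0,\Sigma_v)\quad(1\le v\le n),\qquad \mu\sim N\big(0,\ (\Gamma_n-\Sigma)_++c\,uu^\top\big),$$
and define
$$y_i(s)=\frac{s_i}2\Big(\mu_i+\sum_{v\in N_i}s_v\gamma_i^v\Big).\tag{B.2}$$
For this population, $\tau=\bar\mu$ and $X=\mu+\varepsilon$, where $\varepsilon=\sum_vS_v\gamma^v$. Let $\mathrm Q_n$ be the joint law of the population and the treatments.

**Lemma B.1.** *Under $\mathrm Q_n$, the following hold.*

*(a) The vectors $\mu$, $\varepsilon$ and $S$ are independent, and $\varepsilon\sim N(0,\Sigma)$.*

*(b) Events determined by the data and an independent randomization have probability tending to zero whenever they do so under $\mathrm P_\Gamma$.*

*(c) We have $\sigma_n^2-\theta_n(t)\to0$ in probability. There is a constant $C$ such that $\limsup_n\mathrm Q_n\{y\notin\mathcal Y_n(B)\}\le C/B$ for all $B\ge2\lambda$. Both statements remain true if $\mu$ is replaced by zero.*

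*(d) Given the data, $\sqrt n\tau$ is normal with variance at least $\theta_n(t)\{1-(\lambda+t)/c\}$.*

*Proof.* (a) Given $S$, the family $(S_v\gamma^v)_v$ has the same law as $(\gamma^v)_v$.

(b) The data are in bijection with $(S,X)$. By (a), $X$ is independent of $S$ and is centred normal with covariance
$$\Gamma_n'=\Gamma_n+(\Sigma-\Gamma_n)_++c\,uu^\top.$$
The eigenvalues $\nu_j$ of $\Gamma_n^{-1/2}(\Gamma_n'-\Gamma_n)\Gamma_n^{-1/2}$ are nonnegative and satisfy $\sum_j\nu_j^2\le\lambda^2(t+c)^2$. The Kullback–Leibler divergence of the law of the data from $\mathrm P_\Gamma$ is thus
$$\mathrm{KL}=\tfrac12\sum_j\{\nu_j-\log(1+\nu_j)\}\le\lambda^2(t+c)^2/4.$$
We conclude from the standard inequality $\mathrm Q_n(A)\log\{1/\mathrm P_\Gamma(A)\}\le\mathrm{KL}+\log2$.

(c) For the population (B.2), $\sigma_n^2=n^{-1}\sum_v(\mathbf 1^\top\gamma^v)^2$. This has mean $\theta_n(t)\ge1/\lambda$ and variance at most $2(\lambda+t)^2n^{-2}\sum_vd_v^2\to0$. Furthermore,
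$$a_i\le|\mu_i|+\sum_{v\in N_i}|\gamma_i^v|,$$
and each normal variable on the right has variance at most $\lambda+t+c$. Hence $\mathrm Ea_i^8\le105(\lambda+t+c)^4(1+d_i)^8$. Condition 2.1 and Markov's inequality give the claim. The same bounds apply when $\mu=0$.

(d) We have $n\tau=\mathbf 1^\top X-\mathbf 1^\top\varepsilon$ and $\operatorname{Cov}(X,\mathbf 1^\top\varepsilon)=\Sigma\mathbf 1$. By (a), the conditional law of $n\tau$ is normal with variance
$$\mathbf 1^\top\Sigma\mathbf 1-\|\Sigma\mathbf 1\|^2\,u^\top(\Gamma_n')^{-1}u.$$
Since $\Gamma_n'\succeq\Gamma_n+c\,uu^\top$, the Sherman–Morrison formula gives $u^\top(\Gamma_n')^{-1}u\le1/c$. It remains to use $\|\Sigma\mathbf 1\|^2\le(\lambda+t)\mathbf 1^\top\Sigma\mathbf 1$. ∎

*Proof of Theorem 3.3.* We may assume that $w_\Gamma(I)<\infty$. Let $w>w_\Gamma(I)$ and $c>\lambda+t$. By Lemma B.1(b), $\mathrm Q_n(\sqrt n|I_n|>2w)\to0$. An interval of length $2w$ has probability at most $2\Phi(w/s)-1$ under a normal law of variance $s^2$. Lemma B.1(d) therefore gives
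$$\mathrm Q_n(\tau\in I_n)\le2\Phi\Big(w\big[\theta_n(t)\{1-(\lambda+t)/c\}\big]^{-1/2}\Big)-1+o(1).$$
On the other hand, by Lemma B.1(c), for all large $B$,
$$\mathrm Q_n(\tau\in I_n)\ge(1-C/B)\,\pi(I)-o(1).$$
Compare these bounds along a subsequence on which $\theta_n(t)$ tends to its limit superior. Then let successively $B\to\infty$, $c\to\infty$, $t\to\infty$ and $w\downarrow w_\Gamma(I)$. By Proposition 3.2(a), this proves (3.3).

Now let $K_n$ attain (3.1). Under $\mathrm P_\Gamma$, the variable $n^{-1}X^\top K_nX$ has mean $n^{-1}\operatorname{tr}(K_n\Gamma_n)$ and variance at most $2\lambda^2\|K_n\|_F^2/n^2\to0$. Centring is negligible as in (A.2), because $\mathrm E\bar X^2\le\lambda/n$. Hence $w_\Gamma(I^K)\le z\sqrt{\theta(\Gamma)}$. The interval is honest by Theorem 2.2, so equality holds. ∎

## Appendix C: Proofs of Theorems 4.1 and 4.3

*Proof of Theorem 4.1.* The equivalence of (i) and (ii) follows from Theorem 3.3.

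**(iii) implies (i) and (iv).** Let $F$ be the deleted set. Put $K_{ij}=1$ if $i$ and $j$ lie in the same component of $G_n-F$, and $K_{ij}=0$ otherwise. A ball $N_v$ that avoids $F$ lies in one component. By Lemma A.2(a), $K_n=K+R_F$ belongs to $\mathcal K_n$ and has trace at most $n+o(n)$. Since the components have size $o(n)$,
$$\sum_{i,j}(K_n)_{ij}^4=o(n^2).$$
This implies (M2), and hence $\theta_0=1$ and $w_{\mathrm{Id}}(I^K)=z$.

Consider populations in $\mathcal Y_n(B)$ with equal effects, and apply Lemma A.1 with $c_i=2a_i$. Then $m=0$ and
$$n^2\rho^2\le16\Big\{\sum_{i,j}(K_n)_{ij}^4\Big\}^{1/2}\sum_i(d_ia_i)^4=o(n^2).$$
If $i\notin F^+$, then $(K_n)_{ij}=1$ for all $j\in\bar N_i$. Therefore
$$|\omega^2-\sigma_n^2|\le\frac1n\sum_{i\in F^+}\Big(d_ia_i^2+\sum_{j\in\bar N_i}a_ia_j\Big)\to0.$$
Thus $\hat\sigma_n-\sigma_n\to0$ in probability, and the same multipliers give (iv).

**(i) implies (iii).** We use the random hyperplane rounding of Goemans and Williamson [9]. Let $K=K_n$ attain (3.1). Since $K_{ii}\ge1$ and $\operatorname{tr}K=n+o(n)$, there is $\eta_n\to0$ such that $F_0=\{i:K_{ii}>1+\eta_n\}$ has $o(n)$ elements.

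Let $ij$ be an edge of $G_n-F_0$. By (M3), the $2\times2$ matrix $(K_{kl}-1)_{k,l\in\{i,j\}}$ is positive semidefinite, so $|K_{ij}-1|\le\eta_n$. Two centred jointly normal variables with correlation $\varrho$ have different signs with probability $\arccos(\varrho)/\pi$. Hence $\xi_i$ and $\xi_j$ have different signs with probability at most $\delta_n$, for some $\delta_n\to0$ not depending on the edge.

Choose integers $k_n\to\infty$ with $k_n\delta_n\to0$. Label each vertex by the signs of its multipliers in $k_n$ independent copies of $\xi$. As $G_n$ has $O(n)$ edges, the expected number of edges of $G_n-F_0$ joining different labels is $o(n)$.

At most $4\|K\|_F^2=o(n^2)$ pairs of vertices have correlation above $1/2$. Any other pair shares a label with probability at most $(2/3)^{k_n}$. The expected number of pairs sharing a label is therefore $o(n^2)$.

Some labelling thus has $o(n)$ edges of $G_n-F_0$ joining different labels, and label classes of size $o(n)$. Deleting $F_0$ and the endpoints of these edges proves (iii).

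**(iv) implies (i).** For $x\in\mathbb R^n$, put $T(x)=n^{-1/2}\sum_i\xi_i(x_i-\bar x)$, and let $L_n(x)$ be its law. The benchmark $\mathrm P_{\mathrm{Id}}$ is generated by populations $y_i\equiv e_i$ with independent $N(0,1/4)$ values. These have zero effects, lie in a fixed $\mathcal Y_n(B)$ with probability tending to one, and satisfy $\sigma_n^2\to1$. By (iv), $L_n(X)\to N(0,1)$ in $\mathrm P_{\mathrm{Id}}$-probability.

Now use (B.2) with $\Gamma_n=\mathrm{Id}$, $c=1$ and a fixed $t$. The vectors $\varepsilon+\mu$ and $\varepsilon-\mu$ have the same law. By Lemma B.1(b), both $T(\varepsilon+\mu)$ and $T(\varepsilon-\mu)$ converge weakly to $N(0,1)$.

The population obtained by setting $\mu=0$ has zero effects and $X=\varepsilon$. Take a subsequence along which $\theta_n(t)$ tends to its limit superior $\vartheta$. By (iv) and Lemma B.1(c), $T(\varepsilon)$ converges weakly to $N(0,\vartheta)$. However,
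$$T(\varepsilon)=\{T(\varepsilon+\mu)+T(\varepsilon-\mu)\}/2.$$
Passing to a jointly convergent subsequence shows that $N(0,\vartheta)$ is the law of an average of two standard normal variables. Hence $\vartheta\le1$. Letting $t\to\infty$ gives $\theta_0=1$. ∎

*Proof of Theorem 4.3.* Let $A$ be the adjacency matrix, $b=2\sqrt{D-1}$, and $\mathsf T_r$ the Chebyshev polynomial of degree $r$. The identity $\mathsf T_r\{(x+x^{-1})/2\}=(x^r+x^{-r})/2$ shows that the claim is $\theta_0=\Lambda^2$, where $\Lambda=\mathsf T_r(D/b)$.

**Lower bound.** Let $f(x)=\mathsf T_r\{x/(b+\eta)\}$ and $\Sigma=f(A)^2$. The $v$th column of $f(A)$ is supported on $N_v$, so $\Sigma\in\mathcal S_n$. Since $|f|\le1$ on $[-b-\eta,b+\eta]$, assumption (b) gives $\|(\Sigma-\mathrm{Id})_+\|_F=O(1)$. Moreover, $\mathbf 1^\top\Sigma\mathbf 1=nf(D)^2$. By (B.1), $\theta_0\ge f(D)^2$. Let $\eta\downarrow0$.

**Upper bound.** We use the extrapolation design of Hoel and Levine [11]. Let $l_0,\dots,l_r$ be the Lagrange polynomials at the nodes $x_j=b\cos(j\pi/r)$. As $D>b$, the sign of $l_j(D)$ is $(-1)^j=\mathsf T_r(x_j/b)$. Hence $\sum_j|l_j(D)|=\Lambda$.

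Let $\nu$ be the measure giving mass $\Lambda|l_j(D)|$ to $x_j$. Its total mass is $\Lambda^2$. For every polynomial $f$ of degree at most $r$, the Cauchy–Schwarz inequality gives
$$f(D)^2=\Big\{\sum_jl_j(D)f(x_j)\Big\}^2\le\int f^2\,d\nu.$$

Let $\mathsf A$ be the adjacency operator of the infinite $D$-regular tree, and $\varsigma$ its spectral measure at a vertex. The support of $\varsigma$ is $[-b,b]$ (Kesten [12]). By the Weierstrass theorem, the measures $p^2\varsigma$, with $p$ a polynomial, are weakly dense among the finite positive measures on $[-b,b]$. A similar approximation of Gaussian waves on the tree appears in [6].

The form $f\mapsto\int f^2d\nu$ is positive definite on polynomials of degree at most $r$. Approximating a multiple of $\nu$ slightly larger than $\nu$, we obtain, for any $\eta>0$, a polynomial $p$ such that
$$\int p^2\,d\varsigma\le\Lambda^2+\eta,\qquad\int f^2p^2\,d\varsigma\ge f(D)^2\quad\text{whenever }\deg f\le r.\tag{C.1}$$

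We claim that $p(\mathsf A)^2$ satisfies (M3) on the tree. Let $g$ be supported on the ball of radius $r$ around $v$, and average it over the automorphisms of that ball that fix $v$. The entries of $p(\mathsf A)^2$ depend only on distance. Averaging therefore preserves the sum of $g$ and, by convexity, does not increase $g^\top p(\mathsf A)^2g$.

The average is a radial function. Such a function equals $f(\mathsf A)e_v$ for some $f$ of degree at most $r$, where $e_v$ is the indicator of $v$. Its sum is $f(D)$, and its quadratic form is $\int f^2p^2d\varsigma$. The claim follows from (C.1).

On $G_n$, take $K=p(A)^2$, which has bounded operator norm. Let $F$ be the set of vertices whose ball of radius $r+2\deg p$ is not a tree. By assumption (a), $|F|=o(n)$. For $v\notin F$, the entries of $K$ on $N_v\times N_v$ agree with those on the tree. By Lemma A.2(a), $K+R_F$ belongs to $\mathcal K_n$, has Frobenius norm $O(\sqrt n)$, and satisfies
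$$n^{-1}\operatorname{tr}(K+R_F)\to\int p^2\,d\varsigma\le\Lambda^2+\eta.$$
Letting $\eta\downarrow0$ completes the proof. ∎
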